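# Strong and weak clustering of inertial particles at arbitrary Stokes number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the clustering of heavy particles in a smooth, short-correlated random flow, treating inertia exactly and including caustics. We prove that *strong clustering* (the merging of trajectories) never occurs in an incompressible flow, for any particle size and any dimension $d\ge2$. We also find the exact range of compressibility in which this remains true. For $d=2$, Piterbarg's formula for the Lyapunov exponent turns out to be a strict lower bound. For $d\ge3$, the growth rate of the second moment of the number density (*weak clustering*) and the correlation dimension are bounded, at every Stokes number, through the ground-state energy of a quartic oscillator. For $d\to\infty$ we obtain the growth rate, the correlation dimension and the critical Stokes number in closed form.

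## I. Introduction

Heavy particles suspended in turbulence gather into clusters, and this changes their collision rates in clouds, sprays and dusty gases. Elperin, Kleeorin, L'vov, Rogachevskii and Sokoloff [1] distinguished strong from weak clustering. They estimated a critical particle size for each and computed the growth rate $\gamma_2$ of the second moment of the number density. Their theory assigns the particles a single-valued velocity field whose compressibility is estimated by order of magnitude.

Later work found clustering at arbitrarily small inertia [2,3]. It also showed that the particle velocity becomes multivalued, so that the problem must be posed in phase space (see the review [4]). The standard phase-space model takes the fluid velocity gradient to be white noise [5–10].

For this model with $d\ge2$, ergodicity has been proved [10], but the clustering criteria rest on expansions and simulations:

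- The positivity of the Lyapunov exponent in incompressible flow at all Stokes numbers is a numerical finding [8].
- The phase diagram in compressible flow comes from asymptotics and simulations [7].
- Piterbarg's formula for the exponent in $d=2$ [5] deviates from simulations [6,8].
- The correlation dimension is known from divergent series and simulations [8,9].

In this paper we derive criteria that hold at every Stokes number. The main tool is a comparison with particles in a randomly rotating fluid, a problem that can be solved. The results are the criterion (16), the bounds (15) and (19), and the exact solution (26).

## II. Qualitative analysis: criteria for strong and weak clustering

Measure time in units of the Stokes time $\tau_p$. In the dissipative range, the separation $R$ and relative velocity $V$ of two particles obey

$$\dot R=V,\qquad \dot V=-V+A(t)R. \tag{1}$$

Here $A$ is the gradient of a homogeneous, isotropic, parity-invariant Gaussian velocity field that is white in time. The process $Z=(R,V)$ has the generator

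$$L=V\cdot\nabla_R-V\cdot\nabla_V+\kappa_\perp R^2\Delta_V-\varepsilon\,(R\cdot\nabla_V)^2,\qquad \varepsilon=\kappa_\perp-\kappa_\parallel. \tag{2}$$

The longitudinal and transverse noise intensities are $\kappa_\parallel=(d-1){\rm St}$ and $\kappa_\perp=\Gamma\kappa_\parallel$. The Stokes number ${\rm St}>0$ is proportional to the squared particle radius.

The ratio $\Gamma$ ranges from $1/3$ (potential flow) to $(d+1)/(d-1)$ (incompressible flow). In incompressible flow, $\kappa_\perp=(d+1){\rm St}$ and $\varepsilon=2\,{\rm St}$, as in [8]. Throughout, $d\ge2$.

We use two published facts.

**(i)** The direction $Z/|Z|$ is a hypoelliptic, exponentially mixing diffusion on the sphere. Its transition and invariant densities are smooth and positive. The Lyapunov exponent $\lambda=\lim t^{-1}\ln|Z_t|$ is the stationary mean of $L\ln|Z|$ [10].

**(ii)** For such a linear system, $\Lambda(s)=\lim t^{-1}\ln\langle|Z_t|^{-s}\rangle$ exists and is convex and analytic, with $\Lambda(0)=0$ and $\Lambda'(0)=-\lambda$. It is a simple eigenvalue of $L$ on smooth even functions homogeneous of degree $-s$, and its eigenfunction $f_s$ is positive [11].

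By simplicity, $f_s$ is invariant under rotations and reflections. By (i), there is also a smooth invariant function $F$ with

$$LF=\lambda,\qquad F-\ln|Z|\ \text{ homogeneous of degree }0. \tag{3}$$

We shall use the following *maximum principle* for functions $f$ of degree $-s$:

- If $f>0$ and $Lf\le cf$, then $\Lambda(s)\le c$. Here $f$ may be a minimum of smooth branches, each obeying the inequality where it is active.
- If $f$ is positive somewhere and $Lf\ge cf$ wherever $f>0$, then $\Lambda(s)\ge c$.

These follow by evaluating $L$ at a maximum point of $f_s/f$ and of $f/f_s$, respectively.

Next let $J(R,V)=(R,-V-R)$. For $f$ of degree $-s$, differentiation gives $L^\dagger(f\circ J)=[(L+d-s)f]\circ J$. Thus $f_s\circ J$ is a positive eigenfunction of $L^\dagger$. Pairing it with $f_{2d-s}$ on the sphere gives

$$\Lambda(2d-s)=\Lambda(s)+d-s, \tag{4}$$

a form of the fluctuation relation of Fouxon and Horvai [12].

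We say that *strong clustering* occurs if $\lambda<0$, so that nearby trajectories merge into point clusters. This is the usage of [8]. Reference [1] instead used the growth of $\langle|n-\bar n|\rangle$, where $n$ is the number density. That quantity cannot exceed $2\bar n$, so it has no positive asymptotic growth rate.

*Weak clustering* is the growth of the second moment $\Phi(t)=\int P(t,0,V)\,dV$. Here $P(t,R,V)$ is the pair correlation function in phase space. As in [1], we omit the source due to the mean density, so that $\partial_tP=L^\dagger P$. We take $P(0,\cdot)\ge0$ continuous, compactly supported and positive at the origin.

The function $\bar P(t,Z)=\int_0^\infty P(t,rZ)r^{d-1}dr$ solves the same equation and has degree $-d$. Initially it lies between two positive multiples of $f_d\circ J$. Since $\Phi$ is the integral of $\bar P(t,0,V)$ over $|V|=1$, we obtain

$$\gamma_2\equiv\lim_{t\to\infty}t^{-1}\ln\Phi(t)=\Lambda(d). \tag{5}$$

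If $\lambda>0$, then $\Lambda$ has exactly one positive root, because $\Lambda(2d)=d$. This root is the phase-space correlation dimension $D_2$ [9,13], and we take this as its definition. Weak clustering is then equivalent to $D_2<d$.

A useful variable is $X=R+V$, the separation at which the pair would come to rest if the flow were switched off. Put $a=R\cdot X/X^2$ and $q=R^2/X^2$, so that $q\ge a^2$. The chain rule gives $L(|X|^{-s}\varphi(a,q))=|X|^{-s}\tilde L\varphi$, where

$$\begin{aligned}
\tilde L&=T+\kappa_\perp\mathcal A-\varepsilon\mathcal K^2,\qquad T=(1-a)\partial_a+2(a-q)\partial_q,\\
\mathcal A&=(s+2-d)\,q\,(s+2a\partial_a)+q^2\left[2(2s+4-d)\partial_q+\partial_a^2+4a\partial_a\partial_q+4q\partial_q^2\right],\\
\mathcal K&=-sa+(q-2a^2)\partial_a-2aq\partial_q .
\end{aligned}\tag{6}$$

Here $\mathcal A$ represents $R^2\Delta_V$ and $\mathcal K$ represents $R\cdot\nabla_V$.

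The idea of the analysis is the splitting

$$L=L_\perp+\kappa_\parallel R^2\Delta_V. \tag{7}$$

For $\Gamma\ge1$, the operator $L_\perp$ generates (1) with an antisymmetric white noise $A$. This is a randomly rotating fluid, in which the centrifugal force drives particles apart. We shall show that the remaining isotropic noise can only lower the negative moment exponent of order $d-2$.

## III. Comparison with a randomly rotating flow

Following [5,7], write $V/|R|=z=(x,y)$, with $x$ along $R$ and $y\in\mathbb R^{d-1}$ transverse to it. On invariant functions $|R|^{-s}\phi(z)$, the operator $L$ acts as

$$\mathcal T_s+\varepsilon\Delta_y+\kappa_\parallel\Delta_z,\qquad \mathcal T_s=-(1+2x)\,z\cdot\nabla_z+z^2\partial_x-sx .$$

Differentiation gives

$$\Delta_z\mathcal T_s=(\mathcal T_{s+4}-2)\Delta_z-2(s+2-d)\partial_x. \tag{8}$$

The last term vanishes at $s=d-2$. This is the classical conformal covariance of the Laplacian.

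Let $f=f_{d-2}$ if $d\ge3$, and $f=F$ if $d=2$. Put $g=R^{-2}\Delta_Vf$, which has degree $-(d+2)$. For $R\ne0$, equations (8) and (4) give

$$Lg=[\Lambda(d-2)+2]\,g=\Lambda(d+2)\,g.$$

For $d=2$ we have also used that $L\ln|R|=x$ is harmonic in $z$.

The function $g$ is smooth at $R=0$, $V\ne0$ as well. Indeed, a smooth $O(d)$-invariant function is a smooth function of the scalar products of its arguments [14]. Near such a point, $f$ therefore equals $|X|^{2-d}\varphi(a,q)$, or $\ln|X|+\varphi(a,q)$ for $d=2$, with $\varphi$ smooth. At $s=d-2$ the operator $\mathcal A$ has the overall factor $q^2=R^4/X^4$, which cancels the factor $R^{-4}$ in $g=R^{-4}(R^2\Delta_Vf)$.

By simplicity, $g$ is a constant multiple of $f_{d+2}$. At fixed $R\ne0$, the function $f_{d-2}$ attains a maximum in $V$, while $F$ attains a minimum. Neither is constant, so neither is harmonic. This fixes the sign of the multiple:

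$$\begin{aligned}
R^2\Delta_Vf_{d-2}&=-c\,R^4f_{d+2}&&(d\ge3),\\
R^2\Delta_VF&=+c\,R^4f_4&&(d=2),
\end{aligned}\qquad c>0. \tag{9}$$

Now let $\varepsilon\ge0$. Denote by $\langle\cdot\rangle_\perp$ the average over the rotating flow, started from $|R|=1$ and $V=0$. Since $R\cdot AR=0$, we have $d(R\cdot V)/dt=V^2-R\cdot V$. Hence, at all times,

$$x\ge0,\qquad |R|\ge1,\qquad |Z|\le|X|\le\sqrt2\,|Z|. \tag{10}$$

All moments of $z$ are finite, because (1) is linear and $|R|\ge1$.

The inequality $x\ge0$ justifies the Laplace transform that Piterbarg [5] applied to the full planar problem. In any dimension define

$$e_k(z)=e^{-k(x+1/2)}\,\overline{\cos(k\,\mathbf n\cdot y)},\qquad k\ge0,$$

where the bar averages over unit vectors $\mathbf n\in\mathbb R^{d-1}$. For $s=d-2$,

$$(\mathcal T_s+\varepsilon\Delta_y)e_k=\left(\tfrac s2-H\right)e_k,\qquad H=-k\partial_k^2-s\partial_k+\tfrac k4+\varepsilon k^2. \tag{11}$$

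To verify this, note that $e_k$ is harmonic in $z$. By (8), both sides of (11) are harmonic, and both are axisymmetric. On the axis $y=0$ both equal $[k(x+x^2)-sx-\varepsilon k^2]e^{-k(x+1/2)}$. An axisymmetric harmonic function is determined by its values on the axis, so (11) follows.

## IV. Absence of strong clustering

Consider first $d\ge3$. Since $X$ has no drift,

$$L\ln|X|=[(d-3)\kappa_\perp+\kappa_\parallel](q-a^2)+[(d-1)\kappa_\perp-\kappa_\parallel]\,a^2. \tag{12}$$

The set $X=0$ has codimension $d\ge3$, so $\ln(|X|/|Z|)$ has integrable weak second derivatives on the sphere. We may therefore integrate by parts against the smooth invariant density. This shows that $\lambda$ is the stationary mean of (12). Thus $\lambda>0$ whenever $(d-1)\Gamma\ge1$.

For $d=2$ and $\Gamma>1$, expression (12) changes sign, and we need the comparison. Take any $\Gamma\ge1$. Let $U$ be the decaying solution of $U''=(\frac14+\varepsilon k)U$ with $U(0)=1$. On $x\ge0$ define

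$$G=\ln|R|+\int_0^\infty\left[e^{-k}-U(k)e_k\right]\frac{dk}k .$$

Equation (11) with $s=0$ and two integrations by parts give

$$L_\perp G=x+\partial_ke_k\big|_{k=0}-U'(0)=-\tfrac12-U'(0)\equiv\lambda_P .$$

Explicitly,

$$\lambda_P=-\frac12-\varepsilon^{1/3}\,\frac{{\rm Ai}'\big((8\varepsilon)^{-2/3}\big)}{{\rm Ai}\big((8\varepsilon)^{-2/3}\big)}, \tag{13}$$

with $\lambda_P=0$ at $\varepsilon=0$. This is Piterbarg's expression (see Eq. (20) of [8]). The planar rotating flow belongs to the solvable class studied by Horvai [6]. Multiplying the equation for $U$ by $U'$ and integrating gives $U'(0)^2=\frac14+\varepsilon\int_0^\infty U^2dk$. Since $U'(0)<0$, it follows that $\lambda_P\ge0$.

By Frullani's integral,

$$G-\ln|X|=\int_0^\infty(e^{-k/2}-U)\,e_k\,\frac{dk}k,$$

which is bounded for $x\ge0$. By (3) and (10), $F-G$ is then bounded along the rotating flow. Apply Itô's formula to $F-G$ and use (7) and (9):

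$$\lambda-\lambda_P=c\,\kappa_\parallel\lim_{t\to\infty}\frac1t\int_0^t\langle R^4f_4\rangle_\perp\,dt'. \tag{14}$$

The right side is strictly positive. Indeed, the smooth function $L_\perp(R\cdot V/Z^2)$ has degree zero and equals $1$ at $R=0$, so it is at least $1-C|R|/|Z|$. Its long-time mean vanishes, so the long-time mean of $|R|/|Z|$ is at least $1/C$. Since $f_4\ge c'|Z|^{-4}$ with $c'>0$, Jensen's inequality completes the argument. Thus

$$\lambda>\lambda_P\ge0\qquad(d=2,\ \Gamma\ge1,\ \text{all St}). \tag{15}$$

*In this range Piterbarg's formula is never exact, but it is always a lower bound.*

Conversely, suppose $(d-1)\Gamma<1$. Let $Q=X^2+\eta V^2$ with $\eta>0$. The drift contributes $-\eta V^2/Q$ to $L\ln\sqrt Q$. The noise contributes St times a smooth function of degree zero. At $V=0$ this contribution equals $(1+\eta)[\kappa_\parallel+(d-1)\kappa_\perp]-2\kappa_\parallel$, which is negative for small $\eta$. Hence, with positive constants independent of St,

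$$L\ln\sqrt Q\le-\eta\frac{V^2}Q-c\,{\rm St}+C\,{\rm St}\frac{|V|}{\sqrt Q}\le-c\,{\rm St}+\frac{C^2{\rm St}^2}{4\eta}.$$

So $\lambda<0$ at small St, as expected from [7]. We have proved that, for every $d\ge2$,

$$\boxed{\ \lambda>0\ \text{ for all }{\rm St}>0\quad\Longleftrightarrow\quad(d-1)\Gamma\ge1\ } \tag{16}$$

The condition on the right says exactly that the exponent of inertialess tracers, $(d-1)\kappa_\perp-\kappa_\parallel$ [15], is nonnegative. Therefore *inertia never produces strong clustering in a flow where tracers do not already show it*. This covers all incompressible flows of the model.

For $d=3$, the compressibility parameter $\sigma_T$ of [1], applied to the carrier flow, gives $\Gamma=(2+\sigma_T)/(1+3\sigma_T)$. The condition then reads $\sigma_T\le3$.

## V. Growth of the 2nd moment

Let $d\ge3$, $\Gamma\ge1$ and $s=d-2$. By (7) and (9), $L_\perp f_s\ge\Lambda(s)f_s$. Itô's formula and (10) give

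$$e^{\Lambda(s)t}f_s(Z_0)\le\langle f_s(Z_t)\rangle_\perp\le C\langle|X_t|^{-s}\rangle_\perp. \tag{17}$$

By (11), the function $\psi(t,k)=\langle|R|^{-s}e_k\rangle_\perp$ solves $\partial_t\psi=(s/2-H)\psi$, with initial value $\psi_0=e^{-k/2}$. The substitution $k=r^2$ turns $2H$ into the radial part of the quartic oscillator

$$\tfrac12(-\Delta+r^2)+2\varepsilon r^4\qquad\text{in }\mathbb R^{2(d-2)}. \tag{18}$$

Let $E$ be its ground-state energy. Then $E\ge d-2$, with strict inequality if $\varepsilon>0$.

By (10), $\psi$ and its $k$-derivatives are $O(e^{-k/2})$ on bounded time intervals. We may therefore integrate by parts in $L^2(k^{s-1}dk)$. This gives $\frac{d}{dt}\|\psi\|^2\le(s-E)\|\psi\|^2$, with $\|\psi_0\|^2=(s-1)!$. Furthermore,

$$\int_0^\infty k^{s-1}\psi_0\,e_k\,dk=(s-1)!\,[(1+x)^2+y^2]^{-s/2},$$

because both sides are axisymmetric, harmonic for $x>-1$, and equal on the axis. The Cauchy–Schwarz inequality now yields

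$$\langle|X_t|^{-s}\rangle_\perp=\frac{(\psi_0,\psi(t))}{(s-1)!}\le e^{(s-E)t/2}.$$

With (17), this proves $\Lambda(d-2)\le(d-2-E)/2$.

By (4), the convex function $\Lambda(s)-s/2$ is symmetric about $s=d$. On $d-2\le s\le d+2$ it is therefore at most its endpoint value, which is at most $-E/2$. Thus, *for $d\ge3$, $\Gamma\ge1$ and every Stokes number,*

$$\boxed{\ \gamma_2\le\frac{d-E}2,\qquad D_2\ge\min(E,\,d+2),\qquad\lambda\ge\frac{E-d+2}{2(d-2)}\ } \tag{19}$$

The last bound uses $\Lambda(s)\ge-\lambda s$, which follows from convexity.

To make (19) explicit, insert $r^4\ge2r_0^2r^2-r_0^4$ in (18) and put $\omega^2=1+8\varepsilon r_0^2$. For $\varepsilon>0$ this gives

$$E\ge(d-2)\,\omega-\frac{(\omega^2-1)^2}{32\varepsilon}\qquad\text{for every }\omega\ge1. \tag{20}$$

In three-dimensional incompressible flow we conclude that $D_2>1$ and that the dimensional growth rate is below $1/\tau_p$, for particles of any size. Taking $\omega=4$ shows that *the second moment decays when* ${\rm St}>225/64$.

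We now turn to small St in incompressible flow, with $d\ge2$. Take $s=d$ in (6) and write $\tilde L=T+{\rm St}\,N$. Put $\alpha=a-1$ and $B=q-a^2$. Then

$$T\alpha^iB^j=-(i+2j)\alpha^iB^j,\qquad N1=2d(d+2)B,\qquad NB\big|_{\alpha=B=0}=2(d^2-1).$$

Let $c_d=2d(d+2)(d^2-1)$. The polynomial $c_d-d(d+2)NB$ has no constant term in $(\alpha,B)$, so it equals $T\varphi_2$ for some polynomial $\varphi_2$. With $\ell=\alpha^2+B=V^2/X^2$, set

$$\varphi=1+{\rm St}\,d(d+2)B+{\rm St}^2\varphi_2-\ell^3\qquad(\ell\le2).$$

In this region $|N\ell^3|\le C\ell^2$, and therefore

$$(\tilde L-c_d{\rm St}^2)\varphi\ge6\ell^3-C\,{\rm St}\,\ell^2-C\,{\rm St}^3\ge\ell^3-C'{\rm St}^3 .$$

For small St, $\varphi$ is negative at $\ell=2$, and at each point either $\ell^3\ge1/4$ or $\varphi\ge1/2$. The maximum principle, applied to the positive part of $\varphi$ extended by zero, gives

$$\gamma_2\ge c_d\,{\rm St}^2-2C'{\rm St}^3. \tag{21}$$

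This proves that there is no lower critical size, in agreement with the expansions of [8,9].

## VI. Exact growth rate in high dimension

Take an incompressible flow with ${\rm St}=\mu/d^2$ and $s=d-\delta$. Let $d\to\infty$ with $\mu>0$ and $\delta$ fixed. The constants below do not depend on $d$.

We start with a family of test functions. For fixed $h\ge0$ and $m>0$, let

$$Q=|X+hR|^2+mR^2,\qquad p=R^2/Q,\qquad b=R\cdot(X+hR)/Q .$$

Then $b^2\le p\le1/m$. For $f=Q^{-s/2}$ one has

$$\frac{R^2\Delta_Vf}f=sp\,[s+2-d-(s+2)mp],\qquad \frac{(R\cdot\nabla_V)^2f}f=s[(s+2)b^2-p].$$

Adding the drift term gives, uniformly in $Z$,

$$\frac{Lf}f=-s\left\{h+[m-h(1+h)]b-m(1+2h)p+\mu mp^2+O(1/d)\right\}. \tag{22}$$

Suppose $\mu>1/4$, and choose $m=h(1+h)$. The braces are then at least $h[1-(1+h)(1+2h)^2/(4\mu)]-O(1/d)$, which is positive for small $h$ and large $d$. Hence $\Lambda(d-\delta)\to-\infty$ for every $\delta$.

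Now suppose $\mu<1/4$, and put $w=\sqrt{1-4\mu}$. On bounded sets of $(a,q)$, equation (6) becomes

$$\begin{aligned}
\tilde L={}&(1-a)\partial_a+2(a-q+\mu q^2)\partial_q+W\\
&+\frac{\mu q^2}d\left(\partial_a^2+4a\partial_a\partial_q+4q\partial_q^2\right)+\dots,\\
W={}&\mu[(2-\delta)q-2a^2].
\end{aligned}\tag{23}$$

The omitted coefficients are $O(d^{-2})$ for second derivatives and $O(d^{-1})$ otherwise. This is a small-noise eigenvalue problem of the type studied by Kifer [16], and we treat it directly.

The drift vanishes at $a=1$, $q=q_\pm=(1\pm w)/(2\mu)$. The point $(1,q_-)$ lies in the interior of $q\ge a^2$. It is stable, with eigenvalues $-1$ and $-2w$. There $W$ equals

$$W_-=\tfrac12(1-w)(1-w-\delta).$$

*Lower bound.* Choose a positive definite quadratic form $Y$, centred at the stable point, whose derivative along the drift is at most $-cY$ nearby. For small $r>0$, take $\varphi=r-Y$ on $Y<r$ and zero elsewhere. On $Y<r$, for large $d$,

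$$\tilde L\varphi\ge(W_--C\sqrt r)\varphi+cY-C/d\ge[W_--(C+1)\sqrt r]\,\varphi .$$

The second step uses $cY+\sqrt r\,\varphi\ge r\min(c,\sqrt r)$. Letting $r\to0$ gives $\liminf\Lambda(d-\delta)\ge W_-$ for every $\delta$.

*Upper bound.* Let $0<\delta<2$ and $\theta=1-\delta/2$. Define

$$\beta=\frac2{1+2w},\qquad\xi=q-q_++\beta\alpha,\qquad\nu=\mu q_+^2(\beta^2+4\beta+4q_+),\qquad\sigma^2=\frac\nu{2wd}.$$

On a bounded set, equation (23) has three properties:

- The drift of $\xi$ equals $2w\xi+2\mu(\xi-\beta\alpha)^2=(2w+2\mu\xi)\xi+O(|\alpha\xi|+\alpha^2)$.
- The potential satisfies $W-W_-=\theta(2w+2\mu\xi)+O(|\alpha|)$.
- The displayed coefficient of $\partial_\xi^2$ equals $[\nu+O(|\xi|+|\alpha|)]/d$.

Let $\chi(\xi)=\langle|\xi+\sigma\zeta|^{-\theta}\rangle$, where $\zeta$ is a standard Gaussian variable. Homogeneity in $(\xi,\sigma)$ and the heat equation give

$$\sigma^2\chi''+\xi\chi'+\theta\chi=0.$$

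Moreover, $\chi$ is comparable to $(|\xi|+\sigma)^{-\theta}$, and $|\chi^{(j)}|\le C\chi\,(|\xi|+\sigma)^{-j}$ for $j=1,2$.

Take $\varphi=\chi(\xi)\exp(d^{3/4}\alpha^2)$. The leading terms acting on $\chi$ combine into

$$(2w+2\mu\xi)(\xi\chi'+\theta\chi)+\frac\nu d\chi''=-2\mu\xi\sigma^2\chi''=O(d^{-1/2})\,\chi .$$

The drift of $\alpha$ acting on the exponential gives $-2d^{3/4}\alpha^2\varphi$. Estimating the remaining terms by the bounds on $\chi'$ and $\chi''$, we find

$$\frac{\tilde L\varphi}\varphi-W_-\le-2d^{3/4}\alpha^2+C\left(d^{1/2}\alpha^2+d^{1/4}|\alpha|+d^{-1/4}\right)\le C'd^{-1/4}. \tag{24}$$

It remains to cover large $q$, including $X=0$. Fix $q_1>q_+$ such that $\mu p^2-p-\sqrt p\ge1$ for all $p\ge q_1/2$. Put

$$f_{\rm out}=|X|^{-s}\varphi,\qquad f_{\rm in}=(5/2)^{s/2}\,(X^2+R^2/q_1)^{-s/2}.$$

Apply (22) with $h=0$ and $m=1/q_1$. For $q\ge q_1$ we have $p\ge q_1/2$, so $Lf_{\rm in}/f_{\rm in}\to-\infty$ uniformly there.

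The product $|X|^sf_{\rm in}$ equals $(5/4)^{s/2}$ at $q=q_1$ and $(5/6)^{s/2}$ at $q=2q_1$. On the other hand, $|\ln\varphi|\le Cd^{3/4}$ for $q\le2q_1$. For large $d$, therefore, $f_{\rm out}<f_{\rm in}$ at $q=q_1$, and the reverse holds at $q=2q_1$.

Use $f_{\rm out}$ for $q\le q_1$, use $f_{\rm in}$ for $q\ge2q_1$, and use their minimum in between. The maximum principle and (24) give $\limsup\Lambda(d-\delta)\le W_-$. Hence

$$\lim_{d\to\infty}\Lambda(d-\delta)=\tfrac12(1-w)(1-w-\delta),\qquad0\le\delta<2. \tag{25}$$

The upper bound at $\delta=0$ follows by letting $\delta\to0$ in $\Lambda(d)\le\Lambda(d-\delta)+\delta/2$, a consequence of (4) and convexity.

The right side of (25) changes sign at $\delta=1-w$. Thus, *as $d\to\infty$ with $\mu=d^2\,{\rm St}<1/4$ fixed,*

$$\boxed{\ \gamma_2\to\tfrac12\left(1-\sqrt{1-4\mu}\right)^2,\qquad d-D_2\to1-\sqrt{1-4\mu}\ } \tag{26}$$

*For $\mu>1/4$, instead, $\gamma_2\to-\infty$ and $D_2-d\to+\infty$.*

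In this limit weak clustering strengthens with particle size until $d-D_2$ reaches $1$. It then ends abruptly at $d^2\,{\rm St}=1/4$.

This solution also tests the general bounds. Taking $\omega=1+4\varepsilon(d-2)$ in (20) gives $E\ge d-2+4\mu+o(1)$. Then (19) yields $\gamma_2\le1-2\mu+o(1)$ and $d-D_2\le2-4\mu+o(1)$. Both coincide with (26) as $\mu\uparrow1/4$. So *the first two bounds in (19) are asymptotically sharp at the transition*.

## VII. Nonlinear effects and range of validity

Equation (1) describes non-interacting particles at separations below the Kolmogorov scale. The collisions and two-way coupling that saturate clustering [1] are outside our analysis. So are Brownian diffusion and gravity.

The gradient seen by a particle is assumed to be short-correlated, which has been argued to be appropriate for heavy particles drifting through small eddies [17]. The particle velocity itself keeps the finite memory $\tau_p$. We make no claim for long-lived gradients. Because the model differs from the closure in [1], our results do not test that paper's atmospheric estimates directly.

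For $d=3$ the bounds (19) are not expected to be sharp, and (26) should not be used as a numerical approximation. In fixed dimension we have not proved that $\gamma_2$ changes sign only once.

## VIII. Summary

- The Lyapunov exponent is positive for particles of every size if and only if $(d-1)\Gamma\ge1$. In particular, *strong clustering* never occurs in incompressible flow.
- For $d=2$ and $\Gamma\ge1$, the exponent strictly exceeds Piterbarg's expression. The difference is given by (14).
- For $d\ge3$ and $\Gamma\ge1$, the ground-state energy $E$ of the oscillator (18) gives $\gamma_2\le(d-E)/2$ and $D_2\ge\min(E,d+2)$ at all Stokes numbers.
- In three-dimensional incompressible flow, *weak clustering* occurs for all sufficiently small particles and is absent for ${\rm St}>225/64$.
- For incompressible flow with $d\to\infty$, the growth rate and the correlation dimension are given by (26), and the critical Stokes number is $1/(4d^2)$ to leading order.
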